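# A real-variable proof of the Ernst–Franceschi asymptotics for reflected Brownian motion in a half-plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ernst and Franceschi solved a problem of Harrison by finding the exact asymptotics, in every direction, of the occupancy density of obliquely reflected Brownian motion in a half-plane. Their proof uses a kernel functional equation, Laplace inversion and complex steepest descent. We give a short elementary proof. The reflection principle writes the density as a positive integral along a ray, and one substitution makes this integral Gaussian. The result is a single formula, uniform in the direction, which contains all three regimes and both critical directions.

## 1. Introduction

Let $B$ be a standard planar Brownian motion started at $0$, let $\mu\in\mathbb R^2$, and let $R=(r,1)$. Put
$$X(t)=B(t)+\mu t,\qquad \ell(t)=-\min_{s\le t}X_2(s),\qquad Z(t)=X(t)+R\,\ell(t).$$
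Then $Z$ is Brownian motion with drift $\mu$ in the upper half-plane, reflected in the direction $R$. If $p_t$ is the density of $Z(t)$, the *occupancy density* is
$$G(z)=\int_0^\infty p_t(z)\,dt .$$
Write $e_\alpha=(\cos\alpha,\sin\alpha)$ and $m=|\mu|$. In 2013 Harrison asked for the exact asymptotics of $G(\rho e_\alpha)$ as $\rho\to\infty$; see [EF, §1].

### The theorem

The standing assumptions of [EF] are
$$\mu_2<0,\qquad v:=r\mu_2-\mu_1>0. \tag{1}$$
Put $\theta(\alpha)=me_\alpha-\mu$ and $\Theta(u)=-\mu_2+\sqrt{m^2-(u+\mu_1)^2}$, and define
$$\theta^+=\theta(0),\qquad \theta^0=(0,-2\mu_2),\qquad \theta_1^p=\frac{2v}{1+r^2},\qquad \theta^p=\bigl(\theta^p_1,\Theta(\theta_1^p)\bigr).$$

**Theorem 1** (Ernst and Franceschi [EF, Theorem 6]). *Assume (1), fix $\alpha\in(0,\pi)$, and let $\rho\to\infty$.*

*(i) If $\theta_1(\alpha)>0$, and either $\theta_1(\alpha)<\theta_1^p$ or $R\cdot\theta^+\le0$, then*
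$$G(\rho e_\alpha)\sim C_1\,\rho^{-1/2}e^{-\rho\,\theta(\alpha)\cdot e_\alpha},\qquad C_1=\sqrt{\frac{2m}{\pi}}\;\frac{\sin\alpha}{-R\cdot\theta(-\alpha)} .$$

*(ii) If $\theta_1(\alpha)\ge\theta_1^p$ and $R\cdot\theta^+>0$, then*
$$G(\rho e_\alpha)\sim C_2\,e^{-\rho\,\theta^p\cdot e_\alpha},\qquad C_2=\frac{2}{1+r^2}\,\frac{(r^2-1)\mu_2-2r\mu_1}{r\mu_2-\mu_1},$$
*except that the constant is halved when $\theta_1(\alpha)=\theta_1^p$.*

*(iii) If $\theta_1(\alpha)\le0$, then*
$$G(\rho e_\alpha)\sim C_3\,e^{-\rho\,\theta^0\cdot e_\alpha},\qquad C_3=\frac{2\mu_2}{\mu_1-r\mu_2},$$
*except that the constant is halved when $\theta_1(\alpha)=0$.*

This statement differs from the one printed in the arXiv version of [EF] in three respects.

* There $C_1$ is written as $\sqrt{-2/(\pi S''(\theta_1(\alpha)))}\,\big/\,(-R\cdot\theta(-\alpha))$, with $S(u)=u\cos\alpha+\Theta(u)\sin\alpha$. This is the same number, because $S''(\theta_1(\alpha))=-1/(m\sin^2\alpha)$.
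* When $R\cdot\theta^+\le0$, the condition $\theta_1(\alpha)>0$ in (i) is left implicit there. It is explicit in [EF, Corollary 9].
* There $C_2$ is printed with $2(1+r^2)$ in place of $2/(1+r^2)$. This is a misprint. The residue computed in the proof of [EF, Proposition 4] gives the value above, as does our proof.

### Previous work

The proof in [EF] has the following stages.

1. It proves that the Laplace transforms of the interior and boundary occupancy measures converge, and derives a kernel functional equation for them.
2. It solves this equation, continues the solution meromorphically, and locates the poles.
3. It inverts a two-dimensional Laplace transform.
4. It shifts the contour to a saddle point, collects residues, applies steepest descent, and bounds the rest of the contour.
5. It uses a further contour argument when a pole coincides with the saddle point.

Franceschi, Kourkova and Petit [FKP] extended this method to convex wedges with drift pointing into the wedge. They also allowed the direction to vary, and found an error-function transition near the critical directions [FKP, Theorem 3]. The 2026 survey [F] describes the same method and refers to [EF] for the half-plane. I know of no other proof of Theorem 1.

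### What is new

The proof below needs none of these five stages. Apart from calculus, it uses two textbook facts.

**Reflection principle** [KS, §2.8]. If $\mu=0$, the pair $(Z_2(t),\ell(t))$ has density
$$\frac{2(z_2+l)}{\sqrt{2\pi t^3}}\;e^{-(z_2+l)^2/2t},\qquad z_2,l>0 .$$

**Cameron–Martin formula** [KS, §3.5]. On the time interval $[0,t]$, the law of $X$ with drift $\mu$ has density $e^{\mu\cdot X(t)-m^2t/2}$ with respect to its law with drift $0$.

The proof also gives more than Theorem 1. Theorem 2 below is uniform in the direction, has an error term, and does not need (1).

Two of the ideas are classical in other settings. Green functions for oblique boundary conditions have long been written as integrals over a ray of images [GT, §6.7], [K]. Our substitution is a parabolic coordinate of the kind used in Sommerfeld's diffraction problem [L]. For a related passage from image integrals to Fresnel integrals in electromagnetism, see [WS].

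## 2. One formula for all directions

Let $\mu\neq0$. Let $\beta\in(0,\pi)$ be the direction of $(-r,1)$, and let $\gamma\in[0,\pi]$ be the angle between $-\mu$ and $R$. Thus
$$|R|\,e_\beta=(-r,1),\qquad m|R|\cos\gamma=-\mu\cdot R .$$
In this section we assume only that $\gamma>0$. Define
$$A(\omega)=\frac{2\sin\omega}{|R|\,\sin\frac{\gamma+|\omega-\beta|}{2}},\qquad 0\le\omega\le\pi .$$
The angle in the denominator stays in a compact subset of $(0,\pi)$. So the denominator is bounded away from $0$, and $A$ is bounded and Lipschitz.

Let $\varphi$ be the standard normal density and let $\bar\Phi(y)=\int_y^\infty\varphi$.

**Theorem 2.** *Put $\delta=\gamma-|\alpha-\beta|$, and let $\alpha_*$ be the point of $[\beta-\gamma,\beta+\gamma]$ nearest to $\alpha$. As $\rho\to\infty$, uniformly in $\alpha\in[0,\pi]$,*
$$G(\rho e_\alpha)=\Bigl(A(\alpha_*)+O(\rho^{-1/2})\Bigr)\;e^{\rho(\mu\cdot e_\alpha-m\cos\delta)}\;\bar\Phi\Bigl(2\sqrt{m\rho}\,\sin\frac\delta2\Bigr). \tag{2}$$

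**Proof.** Let $z=\rho e_\alpha$.

*Step 1: the transition density.* When $\mu=0$ we have $Z_1=B_1+r\ell$, with $B_1$ independent of $(Z_2,\ell)$. The reflection principle therefore gives the joint density of $(Z(t),\ell(t))$. Since $X(t)=Z(t)-R\,\ell(t)$, the Cameron–Martin formula shows that for general $\mu$ this density at $(z,l)$ is
$$\frac{w_2}{\pi t^2}\exp\Bigl(-\frac{|w|^2}{2t}-\frac{m^2t}{2}+\mu\cdot(z-lR)\Bigr),\qquad w=(z_1-rl,\;z_2+l). \tag{3}$$
To obtain $G(z)$ we integrate (3) over $t>0$ and $l>0$.

Put $s=|R|\,l$. Then $-l\,\mu\cdot R=ms\cos\gamma$, and $w$ runs along a ray, which we write in polar coordinates as
$$w=z+se_\beta=q\,e_\omega .$$
Since $q\ge w_2\ge s/|R|$ and $\rho\le q+s$, the whole ray satisfies
$$q\ge\rho/(1+|R|). \tag{4}$$

*Step 2: the time integral.* Substitute $t=(q/m)e^u$, symmetrize in $u$, and then substitute $\xi=2\sqrt{mq}\,\sinh(u/2)$. This gives
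$$\int_0^\infty e^{-q^2/2t-m^2t/2}\,\frac{dt}{t^2}=\frac mq\int_{\mathbb R}e^{-mq\cosh u}\cosh u\,du=\sqrt{\frac{2\pi m}{q^3}}\;e^{-mq}\,\kappa(q),$$
where
$$\kappa(q)=\int_{\mathbb R}\frac{1+\xi^2/(2mq)}{\sqrt{1+\xi^2/(4mq)}}\,\varphi(\xi)\,d\xi,\qquad\text{so that}\qquad 1\le\kappa(q)\le1+\frac1{2mq}. \tag{5}$$
As $w_2=q\sin\omega$, Tonelli's theorem yields
$$G(z)=\frac{2e^{\mu\cdot z}}{|R|\sqrt{2\pi}}\int_0^\infty\kappa(q)\,\sin\omega\;e^{-m(q-s\cos\gamma)}\sqrt{\frac mq}\;ds. \tag{6}$$
Because $q\ge s-\rho$ and $\cos\gamma<1$, this integral converges locally uniformly in $z\ne0$. So (6) is the continuous version of the density.

*Step 3: the substitution.* Let $\psi=|\omega-\beta|$ be the angle between $w$ and $e_\beta$. The components of $w$ along and across $e_\beta$ are
$$q\cos\psi=\rho\cos(\alpha-\beta)+s,\qquad q\sin\psi=\rho\sin|\alpha-\beta|. \tag{7}$$
Differentiating in $s$ gives $q'=\cos\psi$ and $q\psi'=-\sin\psi$. The angle $\omega$ moves monotonically from $\alpha$ towards its limit $\beta$. Now put
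$$y=2\sqrt{mq}\,\sin\frac{\gamma-\psi}{2}.$$
By (7),
$$\frac{y^2}2=mq-mq\cos(\gamma-\psi)=m(q-s\cos\gamma)-m\rho\cos\delta .$$
Moreover,
$$y'=\sqrt{\frac mq}\Bigl(\cos\psi\,\sin\frac{\gamma-\psi}2+\sin\psi\,\cos\frac{\gamma-\psi}2\Bigr)=\sqrt{\frac mq}\;\sin\frac{\gamma+\psi}2>0 .$$
Thus $y$ increases from $y_0=2\sqrt{m\rho}\,\sin(\delta/2)$ to $+\infty$. Regarding $q$ and $\omega$ as functions of $y$, we turn (6) into the exact formula
$$G(z)=e^{\mu\cdot z-m\rho\cos\delta}\int_{y_0}^\infty\kappa(q)\,A(\omega)\,\varphi(y)\,dy. \tag{8}$$

*Step 4: the factor $\kappa A$ is almost constant.* The Gaussian weight in (8) is largest at $b=\max(y_0,0)$, and at that point $\omega=\alpha_*$. Indeed, if $\delta\ge0$, then $b=y_0$ and $\omega=\alpha=\alpha_*$. If $\delta<0$, then $b=0$, and $y=0$ means $\psi=\gamma$.

Let $\rho\ge1$, and let $K,K'$ denote constants depending only on $\mu$ and $R$. By (4),
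$$\Bigl|\frac{d\omega}{dy}\Bigr|=\frac{\sin\psi}{\sqrt{mq}\,\sin\frac{\gamma+\psi}2}\le K\rho^{-1/2}.$$
Since $A$ is bounded and Lipschitz, this bound together with (4) and (5) gives
$$|\kappa(q)A(\omega)-A(\alpha_*)|\le K'\rho^{-1/2}\,(1+|y-b|)\qquad\text{for all }y\ge y_0 .$$
So (2) follows from (8) once we check that
$$\int_{y_0}^\infty|y-b|\,\varphi(y)\,dy\le2\,\bar\Phi(y_0).$$
If $y_0\le0$, the left side is at most $1$ and the right side is at least $1$. If $y_0>0$, we use $\varphi(y+u)\le e^{-u^2/2}\varphi(y)$ for $y,u\ge0$. The left side is then
$$\int_0^\infty\bar\Phi(y_0+u)\,du\le\bar\Phi(y_0)\int_0^\infty e^{-u^2/2}\,du\le2\,\bar\Phi(y_0).\qquad\blacksquare$$

## 3. Proof of Theorem 1

It remains to translate the notation and read off (2).

*The cases in terms of angles.* Assume (1), and define $\alpha_0\in(0,\pi)$ by $me_{\alpha_0}=(\mu_1,-\mu_2)$. Then $\theta(\alpha_0)=\theta^0$, and
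$$m|R|\cos(\alpha_0-\beta)=-\mu\cdot R,\qquad m|R|\sin(\alpha_0-\beta)=v>0 .$$
Hence $\alpha_0=\beta+\gamma$ and $m|R|\sin\gamma=v$. In particular $\gamma>0$, so Theorem 2 applies.

Put $\alpha_1=\beta-\gamma$. Then
$$m\cos\alpha_1=m\cos\alpha_0+2m\sin\beta\sin\gamma=\mu_1+\theta_1^p, \tag{9}$$
$$m\sin\alpha_1=m\sin\alpha_0-2m\cos\beta\sin\gamma=\frac{(r^2-1)\mu_2-2r\mu_1}{1+r^2}. \tag{10}$$
The definitions of $\beta$ and $\gamma$ also give, for every $\omega$,
$$-R\cdot\theta(-\omega)=m|R|\bigl(\cos(\omega-\beta)-\cos\gamma\bigr). \tag{11}$$
Taking $\omega=0$ shows that $R\cdot\theta^+>0$ if and only if $\alpha_1>0$. In that case $\theta^p=\theta(\alpha_1)$, by (9). Since $\theta_1(\alpha)$ is strictly decreasing on $(0,\pi)$, the three cases of Theorem 1 are
$$\text{(i)}\ \ \alpha_1<\alpha<\alpha_0,\qquad\text{(ii)}\ \ \alpha\le\alpha_1,\qquad\text{(iii)}\ \ \alpha\ge\alpha_0 .$$
In each case $\alpha_*\in(0,\pi)$, so $A(\alpha_*)>0$.

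*Case (i).* Here $\delta>0$ and $\alpha_*=\alpha$, so $y_0=2\sqrt{m\rho}\,\sin(\delta/2)\to+\infty$. By l'Hôpital's rule, $\bar\Phi(y_0)\sim\varphi(y_0)/y_0$. Since $y_0^2/2=m\rho(1-\cos\delta)$, formula (2) gives
$$G(\rho e_\alpha)\sim\frac{A(\alpha)\,e^{\rho(\mu\cdot e_\alpha-m)}}{2\sqrt{2\pi m\rho}\,\sin(\delta/2)}=\frac{2\sin\alpha\;e^{-\rho\,\theta(\alpha)\cdot e_\alpha}}{\sqrt{2\pi m\rho}\;|R|\,\bigl(\cos(\alpha-\beta)-\cos\gamma\bigr)} .$$
By (11), this is the assertion of (i).

*Cases (ii) and (iii).* Here $\alpha_*$ is $\alpha_1$ or $\alpha_0$ respectively, and $\delta=-|\alpha-\alpha_*|$. The exponential in (2) is therefore $e^{-\rho\,\theta(\alpha_*)\cdot e_\alpha}$, where $\theta(\alpha_*)$ is $\theta^p$ or $\theta^0$. The constant is
$$A(\alpha_*)=\frac{2\sin\alpha_*}{|R|\sin\gamma}=\frac{2m\sin\alpha_*}{v}.$$
This equals $C_2$ in case (ii), by (10), and $C_3$ in case (iii), since $m\sin\alpha_0=-\mu_2$.

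Finally, the factor $\bar\Phi$ in (2) tends to $1$ if $\alpha\ne\alpha_*$. In the critical directions $\alpha=\alpha_*$ it equals $\bar\Phi(0)=\tfrac12$. This completes the proof of Theorem 1. $\blacksquare$

## 4. Complement: other starting points

Appendix A.2 of [EF] extends Theorem 1 to an arbitrary starting point. This extension also follows from (2), because (2) is uniform in the direction.

**Corollary 3.** *Let $G^x$ be the occupancy density of the process started at $x=(x_1,x_2)$, where $x_2\ge0$. Theorem 1 holds for $G^x$ with the constants*
$$C_1(x)=C_1e^{\theta(-\alpha)\cdot x}+\frac{e^{\theta(\alpha)\cdot x}-e^{\theta(-\alpha)\cdot x}}{\sqrt{2\pi m}},\qquad C_2(x)=C_2e^{\theta(-\alpha_1)\cdot x},\qquad C_3(x)=C_3 .$$

**Proof.** Let $F$ be the occupancy density of the free process $X$. The substitutions of Step 2 and dominated convergence give
$$F(z)=\frac{e^{\mu\cdot z}}{2\pi}\int_{\mathbb R}e^{-m|z|\cosh u}\,du\sim\frac{e^{\mu\cdot z-m|z|}}{\sqrt{2\pi m|z|}}\qquad(|z|\to\infty). \tag{12}$$

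The process started at $x$ is $x+X+R\,\ell^x$, where $\ell^x=\max(\ell-x_2,0)$. Put $\bar x=(x_1,-x_2)$. While $\ell^x=0$, the process is Brownian motion killed at the axis. By the reflection principle and the Cameron–Martin formula, this period contributes $F(z-x)-e^{-2\mu_2x_2}F(z-\bar x)$ to $G^x(z)$.

For $l>0$, the joint density of the process and $\ell^x$ at $(z,l)$ is (3) evaluated at $(z-x+x_2R,\;l+x_2)$. This equals $e^{-2\mu_2x_2}$ times (3) evaluated at $(z-\bar x,\,l)$. Adding the two contributions,
$$G^x(z)=F(z-x)+e^{-2\mu_2x_2}\bigl(G(z-\bar x)-F(z-\bar x)\bigr). \tag{13}$$

For $z=\rho e_\alpha$, the point $z-\bar x$ has modulus $\rho-e_\alpha\cdot\bar x+o(1)$ and argument $\alpha+O(1/\rho)$. We claim that
$$G(z-\bar x)\sim e^{\theta(\alpha_*)\cdot\bar x}\,G(z). \tag{14}$$
In case (i) this holds because the computation in Section 3 is locally uniform in $\alpha$. In cases (ii) and (iii), the exponential in (2) is the fixed function $z\mapsto e^{-\theta(\alpha_*)\cdot z}$ for all directions near $\alpha$. The amplitude and the nonpositive argument of $\bar\Phi$ each change by $o(1)$, so (14) holds again.

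Now insert (12) and (14) into (13), and use
$$\theta(\omega)\cdot\bar x-2\mu_2x_2=\theta(-\omega)\cdot x,\qquad\theta(-\alpha_0)=0 .$$
In case (i) the three terms give $C_1(x)$. In cases (ii) and (iii) the two $F$ terms are $O(\rho^{-1/2}G(z))$, and the remaining term gives $C_2(x)$ or $C_3(x)$. $\blacksquare$

The ratios $C_i(x)/C_i$ are the limits of the Martin kernel listed in [EF, Proposition 13].
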